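# Positive scalar curvature on G-proper manifolds and on their slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected linear real reductive group with maximal compact subgroup $K$, and let $X=G\times_KS$ be a cocompact $G$-proper manifold. We compare the space of $G$-invariant metrics of positive scalar curvature on $X$ with the space of $K$-invariant ones on the slice $S$. We prove that induction from $S$ to $X$ always has a left homotopy inverse. We prove that it is a homotopy equivalence for two classes of actions, one of which contains all free actions. For these actions this answers a question of Piazza, Posthuma, Song and Tang. The main tool is an equivariant deformation which makes the map $X\to G/K$ arbitrarily cheap compared with the scalar curvature.

**Contents.** 1. Introduction. 2. Notations. 3. Geometric preliminaries. 4. A scalar equation. 5. The stretching theorem. 6. Reduction to the slice. 7. Spaces of metrics and rho numbers.

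## 1. Introduction

This paper concerns invariant metrics of positive scalar curvature (psc) for proper actions of reductive groups. The case of a compact group is a useful guide. There the orbits can be shrunk by means of a bi-invariant metric, as in Cheeger [C]. This idea, together with equivariant surgery, underlies the existence results of Lawson–Yau [LY], Bérard-Bergery [BB] and Hanke [Ha]. Bär and Hanke [BH] have proved contractibility of spaces of invariant psc metrics in the presence of a suitable circle subgroup.

Now let $G$ be connected, linear real reductive, and let $X$ be a cocompact $G$-proper manifold. By Abels' theorem [A], $X=G\times_KS$ for a compact $K$-manifold $S$. The Connes–Kasparov isomorphism says that equivariant indices on $X$ are determined by the slice $S$. It is natural to ask whether the geometry which these indices obstruct is also determined by $S$.

Guo, Mathai and Wang [GMW] showed that a $K$-invariant psc metric on $S$ induces a $G$-invariant one on $X$. Induced metrics are *slice compatible*, which is a very special property. The higher rho numbers of Piazza, Posthuma, Song and Tang [PPST] are defined only for such metrics. In the last section of [PPST] the authors ask how the following spaces are related in homotopy theory (see also [PT]):

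$$\mathcal R^+_K(S)\xrightarrow{\ \iota\ }\mathcal R^+_{G,S}(X)\subset\mathcal R^+_G(X).$$

These are the $K$-invariant psc metrics on $S$, the slice compatible psc metrics on $X$, and all $G$-invariant psc metrics on $X$. We keep the slice fixed throughout.

Our goals are:

*(i) to show that induction loses no homotopical information;*

*(ii) to deform arbitrary families of invariant psc metrics to induced ones.*

We reach the first goal for every action.

**Theorem 1.1.** *The map $\iota:\mathcal R^+_K(S)\to\mathcal R^+_{G,S}(X)$ is a homotopy equivalence. The map $\iota:\mathcal R^+_K(S)\to\mathcal R^+_G(X)$ has a left homotopy inverse.*

For the second goal let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. We consider two conditions on the isotropy groups $K_x$, $x\in S$.

* **(a)** Every $K_x$ acts trivially on $\mathfrak p$. This holds for all free actions.
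* **(b)** No $K_x$ fixes a nonzero vector of $\mathfrak p$. This holds for $X=G/K\times N$ with $G$ semisimple.

**Theorem 1.2.** *Assume (a) or (b). Then $\iota:\mathcal R^+_K(S)\to\mathcal R^+_G(X)$ is a homotopy equivalence.*

There is no spin assumption and no restriction on the dimension or on the rank of $G$.

**Corollary 1.3.** *Let $X\to B$ be a principal $G$-bundle over a closed connected manifold. If $K$ is not abelian, $\mathcal R^+_G(X)$ is contractible. If $K$ is abelian, $\mathcal R^+_G(X)\simeq\mathcal R^+(B)$.*

A general invariant metric has no relation to any slice, and a noncompact simple group has no bi-invariant Riemannian metric. The following theorem takes the place of Cheeger's deformation. In it, $R(g,\mu)$ is Perelman's weighted scalar curvature, and $\mathcal U_G(X)$ is the space of invariant metrics $g$ with $R(g,\mu)>0$ for some invariant density $\mu$.

**Theorem 1.4 (stretching).** *Assume (a) or (b). Let $(g,\mu)$ be a compact family of invariant metrics and densities with $R(g,\mu)\ge\epsilon_0$, where $\epsilon_0\in\mathbb R$. Let $\epsilon<\epsilon_0$ and $A>0$. Then there is a continuous family of invariant metrics $g'\ge g$, invariant densities $\mu'$ and equivariant maps $\pi':X\to G/K$ such that*

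$$R(g',\mu')\ \ge\ \epsilon+A\big(|d\pi'|^2_{g'}+|d\pi'|^4_{g'}\big).$$

*If $\epsilon>0$, the families $g$ and $g'$ are homotopic in $\mathcal U_G(X)$.*

**Remark 1.5.** We do not prove Theorem 1.2 for arbitrary isotropy. Conditions (a) and (b) enter only through Theorem 1.4, so the general case reduces to extending that theorem.

The starting point for Theorem 1.4 is the Bochner formula of Eells and Sampson [ES]. It shows that stretching a metric along a harmonic map to $G/K$ increases $R$ to first order; compare Müller's coupled flow [M]. We do not know long time existence for the resulting flow. Instead we stretch in one direction at a time and solve a scalar equation of mean curvature type at each step.

This device comes from the graph deformations of [O1, O2], which treat discrete groups. Lemma 3.4 below extends the graph identity [O2, Lemma "Weighted graph identity"] to forms which are not closed, and we borrow the word *sweep* from that paper. When $G$ is connected, the coordinates of a map to $G/K$ are not invariant, so we must stretch along invariant forms which are not closed. Each step then loses curvature at first order. Two new ingredients deal with this. The losses cancel over a whole sweep where the gradient is moderate. An energy with exponent slightly larger than $2$ pays for them where the gradient is large.

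**The paper is organized as follows.** Section 3 collects curvature identities. Section 4 solves the scalar equation, and Section 5 proves Theorem 1.4. Section 6 passes from stretched metrics to the slice. Section 7 proves the remaining results.

## 2. Notations

* $\mathfrak g$ has an inner product for which $\mathfrak k\perp\mathfrak p$ and $|\xi_{\mathfrak k}|^2-|\xi_{\mathfrak p}|^2$ is $\mathrm{Ad}(G)$-invariant.
* $\mathbf h$ is its restriction to $\mathfrak p$, and also the resulting nonpositively curved metric on $Y=G/K$.
* $\mathsf s_K$ is the scalar curvature of the resulting bi-invariant metric on $K$.
* $X=G\times_KS$ is connected and has no boundary. The map $\pi_0:X\to Y$ is the projection.
* $\xi_X$ is the vector field generated by $\xi\in\mathfrak g$. Along $S$ we have $TX=TS\oplus\mathfrak p_X$.
* Metrics, densities and functions on $X$ are smooth and $G$-invariant, and maps to $Y$ are equivariant. Spaces of metrics have the $C^\infty$ topology.
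* Norms of tensors, including 2-forms, are sums over all indices.

Since $G$ is unimodular and $X/G$ is compact, invariant functions can be integrated over $X/G$, and the divergence theorem holds for invariant vector fields. Invariant functions attain their extrema. Thus the maximum principle, Schauder theory and the theory of the first eigenfunction apply to them as on a closed manifold.

## 3. Geometric preliminaries

### 3.1. Weighted scalar curvature

For a density $\mu=\phi^2\,\mathrm{vol}_g$ with $\phi>0$ put, following [Pe],

$$R(g,\mu)=\mathrm{scal}_g-4\phi^{-1}\Delta_g\phi .$$

The divergence $\operatorname{div}=\operatorname{div}_\mu$ depends only on $\mu$. Write

$$\mathcal B(Z)=2Z(\operatorname{div}Z)+(\operatorname{div}Z)^2 .$$

Let $e_a$ be a local orthonormal frame with $[e_a,e_b]=\sum f_{ab}^ce_c$. Summing the Bochner identity for the fields $e_a$ gives

$$R(g,\mu)=-\sum\mathcal B(e_a)-\tfrac14\sum(f_{ab}^c)^2-\tfrac12\sum f_{ab}^cf_{ac}^b. \tag{3.1}$$

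A metric lies in $\mathcal U_G(X)$ exactly when $-4\Delta+\mathrm{scal}$ is positive on invariant functions. The normalized first eigenfunction $\phi_g$ then provides a density depending continuously on $g$.

**Lemma 3.1.** *The inclusion $\mathcal R_G^+(X)\subset\mathcal U_G(X)$ is a homotopy equivalence. The same holds for $K$ acting on $S$.*

*Proof.* Let $n=\dim X$. For $n\le1$ both spaces are empty. For $n\ge2$ consider $(1-\lambda+\lambda\phi_g)^{4/(n-1)}g$, with $0\le\lambda\le1$. The pointwise computations of [AFH, §2] show that this homotopy preserves both spaces and ends in $\mathcal R^+_G(X)$. It visibly preserves invariance. ∎

**Lemma 3.2.** *Given $g$, $\mu$ and an invariant vector field $V$, there is a function $\varphi$, depending continuously on the data, with*

$$R(g,e^\varphi\mu)\ge R(g,\mu)+2\operatorname{div}_\mu V-2|V|^2+|d\varphi|^2 .$$

*Proof.* The operator $-\Delta_\mu-\operatorname{div}V+|V|^2$ has the nonnegative quadratic form $\int|\nabla\phi+\phi V|^2d\mu$. Let $\phi=e^\varphi$ be its normalized first eigenfunction. Now use $R(g,\phi\mu)=R(g,\mu)-2\phi^{-1}\Delta_\mu\phi+|d\varphi|^2$. ∎

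The next formula is the usual one for dimensional reduction; compare [L].

**Lemma 3.3.** *Let $\hat X\to X$ be a principal bundle with unimodular structure group. Let $\hat g$ be an invariant metric with quotient $g$, and let $\hat\mu$ be the product of $\mu$ and Haar measure. Then*

$$R(\hat g,\hat\mu)=R(g,\mu)+\mathrm{scal}(\text{fibre})-\tfrac14|\Omega|^2-|\mathrm{II}|^2,$$

*where $\Omega$ is the curvature of the horizontal distribution and $\mathrm{II}$ is the second fundamental form of the fibres.*

*Proof.* Apply (3.1) to an invariant frame adapted to the bundle. Invariant vertical fields have zero divergence. ∎

### 3.2. Stretching in one direction

This subsection is local, and invariance is not needed. Let $\gamma$ be a 1-form and put

$$g'=g+\gamma\otimes\gamma,\qquad W=(1+|\gamma|_g^2)^{1/2},\qquad Z=\gamma^\sharp/W,\qquad z=|Z|_g<1 .$$

Then $g'^{-1}=g^{-1}-Z\otimes Z$ and $W^{-2}=1-z^2$. Define $\mathcal Q(Z)$ by

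$$R(g',\mu)-R(g,\mu)=\mathcal B(Z)+\mathcal Q(Z).$$

**Lemma 3.4.** *Where $Z\neq0$, the following hold.*

1. $\mathcal Q(Z)\ge|dz|_g^2-\frac12|d\gamma|^2_{g'}$.
2. $\mathcal Q(\lambda Z)\ge\min(0,\mathcal Q(Z))$ *for* $0\le\lambda\le1$.
3. $\mathcal Q(Z)=\operatorname{tr}(\nabla Z\circ\nabla Z)+O(z^2|\nabla Z|^2)$ *for* $z\le\frac12$.

*Proof.* Write $Z=z\nu$ and $d\nu^\flat=\nu^\flat\wedge\mathsf k+\Omega$, where $\mathsf k$ and $\Omega$ vanish on $\nu$. Let $\Sigma$ be the symmetric part of $\nabla\nu$ on $\nu^\perp$, and let $y=dz|_{\nu^\perp}$.

Use (3.1) with $e_0=\nu$. Passing to $g'$ replaces $\nu$ by $\nu/W$ and keeps the other frame vectors. So $\mathsf k,\Omega,\Sigma$ become $\mathsf k'=\mathsf k-W^2zy$, $W\Omega$, $\Sigma/W$. These quantities enter (3.1) through $-|\mathsf k|^2-\frac14|\Omega|^2-|\Sigma|^2$, and the remaining algebraic terms do not change. Moreover

$$\mathcal B(f\nu)=f^2\mathcal B(\nu)+2\nu(f^2)\operatorname{div}\nu+\nu\nu(f^2)-(\nu f)^2 .$$

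Apply this to $f=z$ and $f=1/W$, whose squares add up to $1$. We obtain

$$\mathcal Q(Z)=|\mathsf k|^2-|\mathsf k'|^2+z^2|\Sigma|^2-\tfrac14(W^2-1)|\Omega|^2+W^2(\nu z)^2. \tag{3.2}$$

Put $\rho=z\mathsf k'-y$. Then $|d\gamma|^2_{g'}=2|\rho|^2+(W^2-1)|\Omega|^2$, and

$$|\mathsf k|^2-|\mathsf k'|^2=W^2|y|^2+|W^2y+\rho|^2-|\rho|^2 .$$

This proves 1.

For 2 let $\theta=\lambda^2(1-z^2)/(1-\lambda^2z^2)\in[0,\lambda^2]$. Replacing $Z$ by $\lambda Z$ replaces $\mathsf k'$ by $(1-\theta)\mathsf k+\theta\mathsf k'$ and multiplies the last two terms of (3.2) by $\theta$. Convexity gives $\mathcal Q(\lambda Z)\ge\theta\mathcal Q(Z)$.

For 3 compare (3.2) with

$$\operatorname{tr}(\nabla Z\circ\nabla Z)=2z\langle\mathsf k,y\rangle+z^2|\Sigma|^2-\tfrac14z^2|\Omega|^2+(\nu z)^2 .\qquad∎$$

Next let $\omega=(\omega_{jk})$ be a skew matrix of 1-forms, with curvature $F=d\omega+\omega\wedge\omega$. For vector fields $Z_1,\dots,Z_N$ put

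$$DZ_j=\nabla Z_j+\sum_k\omega_{jk}\otimes Z_k,\qquad r_j=\sum_k\omega_{jk}(Z_k),\qquad V=\sum_jr_jZ_j .$$

**Lemma 3.5.** *We have*

$$2\operatorname{div}V=2\sum r_j\operatorname{div}Z_j+\sum d\omega_{jk}(Z_j,Z_k)+\sum\omega_{jk}([Z_j,Z_k]), \tag{3.3}$$

$$\sum\operatorname{tr}(\nabla Z_j)^2-2\operatorname{div}V=\sum\operatorname{tr}(DZ_j)^2-\sum F_{jk}(Z_j,Z_k)-2\sum r_j\operatorname{div}Z_j-|r|^2. \tag{3.4}$$

*Here $\operatorname{tr}(\cdot)^2$ is the trace of the square of an endomorphism.*

*Proof.* The first identity follows from skew symmetry and Cartan's formula for $d\omega$. Put $x=\sum\omega_{lj}(Z_k)\omega_{lk}(Z_j)$. Then

$$\sum\operatorname{tr}(DZ_j)^2=\sum\operatorname{tr}(\nabla Z_j)^2-\sum\omega_{jk}([Z_j,Z_k])+x,$$

$$\sum F_{jk}(Z_j,Z_k)=\sum d\omega_{jk}(Z_j,Z_k)-|r|^2+x .$$

Substitute these in (3.3). ∎

### 3.3. Slice compatible metrics

A metric is *slice compatible* if along $S$ it has the form $g_S\oplus\mathbf b$, where $g_S$ is a $K$-invariant metric on $S$ and $\mathbf b$ is a $K$-invariant inner product on $\mathfrak p$. We identify invariant densities on $X$ and on $S$ by means of the volume form of $\mathbf h$.

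For such a metric $\pi_0$ is a Riemannian submersion with totally geodesic fibres. Hence, for a $\mathbf b$-orthonormal basis $p_a$,

$$R(g_S\oplus\mathbf b,\mu)=R(g_S,\mu)+\mathrm{scal}(Y,\mathbf b)-\tfrac14\sum|[p_a,p_b]_S|^2 . \tag{3.5}$$

The last two terms are nonpositive. They increase with $\mathbf b$ and tend to $0$ as $\mathbf b\to\infty$.

We define $\iota(g_S)=g_S\oplus L\mathbf h$, where $L=L(g_S)$ is continuous and large enough to preserve positivity. The homotopy class of $\iota$ does not depend on $L$. The same definition gives $\iota:\mathcal U_K(S)\to\mathcal U_G(X)$, compatibly with Lemma 3.1 up to homotopy.

Restriction to $S$ is a homotopy inverse of $\iota:\mathcal R_K^+(S)\to\mathcal R^+_{G,S}(X)$. Indeed, one passes linearly from $\mathbf b$ to $\mathbf b+L\mathbf h$ and then to $L\mathbf h$. This proves the first assertion of Theorem 1.1.

## 4. A scalar equation

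Fix a smooth nondecreasing function $m$ on $[0,\infty)$ with

$$\max(1,x/2)\le m(x)\le\max(1,x),\qquad m(x)=x/2\ \text{ for }x\ge3 .$$

Fix $0<z_0\le\frac14$ and a cutoff $\chi$ equal to $1$ on $[0,z_0]$ and to $0$ on $[2z_0,\infty)$. For $\sigma>0$ let $\eta(u)=\sigma\tan(u/\sigma)$, on its principal branch. Then

$$|u|\le|\eta(u)|,\qquad |u|<2\sigma,\qquad \eta'=1+\eta^2/\sigma^2,\qquad|\eta(u)-u|\le C\eta(u)^2 .$$

Let $0<\kappa\le1$ and $c,t>0$, and let $\ell\ge1$ be a function. For a 1-form $\beta$ there is at each point a unique $b\ge0$ such that

$$a=(\ell\,m(b/\ell))^\kappa,\qquad z=\sqrt t\,ab<1,\qquad|\beta|_g=b/\sqrt{1-z^2}. \tag{4.1}$$

Put

$$W=(1-z^2)^{-1/2},\qquad U=\beta^\sharp/W,\qquad Z=\sqrt t\,aU,\qquad\gamma=\sqrt t\,a\beta .$$

Then $\gamma,Z,z,W$ are related as in §3.2, and $|U|_g=|\beta|_{g'}=b$. The map $\beta\mapsto Z$ is smooth, and its derivative is positive definite.

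**Lemma 4.1.** *Given an invariant 1-form $\alpha$ and a function $q^0$, there is a unique function $u$ such that, with $\beta=\alpha+du$,*

$$\operatorname{div}_\mu Z=\frac c{\sqrt t}\,\eta(u)-\chi(z)\,q^0. \tag{4.2}$$

*It depends continuously on all the data in the $C^\infty$ topology.*

For $\kappa=0$ this is an equation for Killing graphs; see [DL]. The constants in the following proof may depend on all the data.

*Proof.* Uniqueness follows from the maximum principle, since $\eta$ is increasing. For the same reason the linearized operator is invertible. We use the continuity method with $(\lambda\alpha,\lambda q^0)$, starting from $u=0$.

At a maximum of $u$ we have $\operatorname{div}Z\le C$, and so $\eta(u)\le C$. The minimum is treated in the same way. Thus $u$ stays away from the poles of $\eta$.

Let $f=|\beta|$ and write $Z=z(x,f)\nu$. We have $\partial_fz>0$. The first two $x$-derivatives of $z(x,f)$ are bounded for large $f$, because $z$ extends smoothly to $f^{-2}=0$ by (4.1). Consider a maximum point of $f$, and assume $f$ so large there that $z>\frac12$. Then $\chi(z)=0$ nearby, and (4.2) gives

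$$\nu(\operatorname{div}Z)\ge ct^{-1/2}(f-C).$$

From $d\nu^\flat=f^{-1}d\alpha-d\log f\wedge\nu^\flat$ we get

$$\nabla_\nu\nu=f^{-1}(\iota_\nu d\alpha)^\sharp+(\nabla\log f)|_{\nu^\perp}.$$

At the maximum point $df=0$ and $\nabla^2f\le0$. Therefore

$$|dz|\le C,\qquad\nu\nu z\le C,\qquad\operatorname{div}(\nabla_\nu\nu)\le C(1+|\nabla\nu|),\qquad\operatorname{tr}(\nabla\nu)^2\ge|\nabla\nu|^2-C .$$

The weighted Bochner identity gives $\nu(\operatorname{div}\nu)\le\operatorname{div}(\nabla_\nu\nu)-\operatorname{tr}(\nabla\nu)^2+C$. Hence

$$\nu(\operatorname{div}Z)=z\,\nu(\operatorname{div}\nu)+\nu(z)\operatorname{div}\nu+\nu\nu z\le-\tfrac12|\nabla\nu|^2+C(1+|\nabla\nu|)\le C .$$

So $f$ is bounded and the equation is uniformly elliptic. The Hölder estimate for the gradient [GT, Theorem 13.1] and Schauder theory give all higher estimates. Continuous dependence follows from the implicit function theorem. ∎

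## 5. The stretching theorem

For $\pi:X\to Y$ and an orthonormal frame of $\pi^*TY$, let $\alpha_j$ be the components of $d\pi$ and let $\omega$ be the connection matrix. Then

$$d\alpha+\omega\wedge\alpha=0,\qquad\sum F_{jk}(\alpha_j^\sharp,\alpha_k^\sharp)\le0, \tag{5.1}$$

the inequality because $Y$ has nonpositive curvature.

### 5.1. Proof of Theorem 1.4 under condition (b)

Put $g_\lambda=g+\lambda\pi_0^*\mathbf h$ and $Z_j=\alpha_j^\sharp$, so that $\partial_\lambda g_\lambda^{-1}=-\sum Z_j\otimes Z_j$. The weighted tension field of $\pi_0$ has components $\operatorname{div}Z_j+r_j$. It is an invariant section of $\pi_0^*TY$, so it vanishes by (b).

Hence $\sum\mathcal B(Z_j)=-2\operatorname{div}V-|r|^2$. Lemma 3.4(3) and (3.4) now give

$$\partial_\lambda R(g_\lambda,\mu)=|\nabla d\pi_0|^2-\sum F_{jk}(Z_j,Z_k)\ge0 .$$

Since $|d\pi_0|^2_{g_\lambda}\le\dim\mathfrak p/\lambda$, it suffices to take $\lambda$ large. ∎

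For the rest of this section we assume (a).

### 5.2. Frames and states

Fix a metric $g_*$ lying below the given family. All metrics considered will be at least $g_*$. Constants $C$ depend only on $X$, $g_*$ and the choices made in this subsection and in §4. They do not depend on $\kappa,c,t$ or on the current metric.

By (a), finitely many invariant sections span $\pi_0^*TY$. So there is a Euclidean $G$-bundle $E$ such that $\pi_0^*TY\oplus E$ has a global invariant orthonormal frame, of length $N$ say. Fix an invariant metric connection on $E$.

For any $\pi$, parallel transport along the geodesics from $\pi_0(x)$ to $\pi(x)$ gives an invariant frame of $\pi^*TY\oplus E$. From now on $\alpha,\omega,F$ refer to this frame. They are invariant and satisfy (5.1). With $s=(1+|d\pi|_g^2)^{1/2}$ we have

$$|\omega|_g\le Cs,\qquad|F|_g\le Cs^2. \tag{5.2}$$

To see this, note that the derivative of parallel transport along a geodesic $\mathsf c$ is the integral of $R^Y(\dot{\mathsf c},J)$, where $J$ is a Jacobi field. On the eigenspace of $\mathrm{ad}(\dot{\mathsf c})^2$ with eigenvalue $\lambda^2$, the integrand is at most $C\lambda|J|$. Solving $J''=\lambda^2J$ shows that $\int\lambda|J|$ is at most the sum of the norms of the two endpoint values. So the bound does not depend on the length of $\mathsf c$.

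Let $\Pi$ be the projection onto $\pi^*TY$, which is parallel. For $u:X\to\mathbb R^N$ with $|u|\le1$ put $\pi'=\exp_\pi(\Pi u)$. The Jacobi equation gives, in any metric on $X$,

$$|d\pi'|\le|\alpha+du+\omega u|+C|u|^2\big(|\alpha|+|du+\omega u|\big). \tag{5.3}$$

Let $0<t\le1$ and put

$$p=2+\kappa,\qquad\Lambda_t=t^{-1/(2+2\kappa)},\qquad\varrho=\sqrt t\,\Lambda_t=t^{\kappa/(2+2\kappa)},\qquad C_0=12\sqrt N,$$

$$\mathcal E(s,\ell)=\tfrac2p(s^p-1)+\tfrac16\max(s,\ell)^\kappa(s-\ell)^2 .$$

**Definition 5.1.** A *state of type $(c,t,\epsilon)$* is a quadruple $(g,\mu,\pi,\ell)$, where $\ell\ge1$ is a function, such that

$$\max(s,\ell)\le C_0\Lambda_t,\qquad R(g,\mu)\ge\epsilon+c\,\mathcal E(s,\ell)+\kappa\mathcal L^2,\qquad\text{where }\mathcal L=\sqrt t\,\ell^\kappa|d\ell|_g .$$

The function $\ell$ is a substitute for $s$ whose derivative is under control.

**Proposition 5.2.** *There are $\epsilon_*>0$ and $C$ with the following property. Suppose that*

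$$\kappa\le\epsilon_*,\qquad\kappa+\varrho\le\epsilon_*c,\qquad0\le\theta\le1,\qquad t\le t'\le\min(2t,1).$$

*Then a state of type $(c,t,\epsilon)$ determines continuously a state $(g',\mu',\pi',\ell')$ with $g'\ge g$, of type*

$$\big((1+\theta t)c,\ \ t',\ \ \epsilon-C(\kappa+\varrho+c\theta^2)t\big).$$

*If $\epsilon>0$, it also determines continuously a path from $g$ to $g'$ in $\mathcal U_G(X)$.*

The proof occupies §§5.3–5.7. The constants $z_0$ and $\sigma$ are fixed first, and $\epsilon_*$ last.

### 5.3. The sweep

Put $g_0=g$ and $\mu_0=\mu$. For $j=1,\dots,N$ solve (4.2) with the data $g_{j-1},\mu_{j-1},\ell,\alpha_j$ and

$$q_j^0=\sqrt t\,\ell^\kappa\sum_k\omega_{jk}(\alpha_k^\sharp),$$

where $\sharp$ refers to $g$. Call the solution $u_j$, and give the index $j$ to all the quantities of §4. Put

$$g_j=g_{j-1}+\gamma_j\otimes\gamma_j,\qquad H_j=ct^{-1/2}\eta(u_j),\qquad q_j=\chi(z_j)q_j^0 .$$

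Let $\mu_j=e^{\varphi_j}\mu_{j-1}$ be given by Lemma 3.2 for the metric $g_j$ and the field $q_jZ_j$.

Finally put $g'=g_N$ and $\zeta=(\sum z_j^2)^{1/2}$. Let $r$ and $V$ be as in Lemma 3.5. Obtain $\mu'$ from $\mu_N$ by Lemma 3.2 with the field $-\chi(\zeta)V$. Set

$$\pi'=\exp_\pi(\Pi u),\qquad\ell'=(1+|b|^2)^{1/2},\qquad|b|^2=\sum b_j^2 .$$

**Sizes.** Define

$$M=\max(s,\ell,\ell'),\qquad\bar a=M^\kappa,\qquad\mathfrak z=\sqrt t\,\bar aM\ge\zeta .$$

Since $z_j<1$, we have $b_j\le2\Lambda_t$ and $\ell'\le3\sqrt N\Lambda_t$. Therefore

$$\mathfrak z\le C,\qquad\mathfrak z\le C\varrho\,\bar a,\qquad t\bar aM^2\le C\varrho,\qquad|q|+|r|\le CM\mathfrak z. \tag{5.4}$$

We have $|du|_{g'}\le2M$. So (5.3) gives $s'\le\ell'+C_1M|u|$, where $s'=(1+|d\pi'|^2_{g'})^{1/2}$ and $C_1$ does not depend on $\sigma$. Fix $\sigma$ so small that $|u|\le1$ and $C_1|u|\le\frac14$. Then

$$\max(s',\ell')\le6\sqrt N\Lambda_t\le C_0\Lambda_{t'} .$$

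This is the first condition on the new state.

**Discrepancies.** Define

$$\delta_j^2=b_j^2-2\alpha_j(U_j)+|\alpha_j|_g^2,\qquad\delta^2=\sum\delta_j^2,\qquad\Delta=\delta+|s-\ell| .$$

Since $|U_j|_g\le b_j$, we have

$$|U_j-\alpha_j^\sharp|_g\le\delta_j,\qquad|b_j^2-\alpha_j(U_j)|\le b_j\delta_j,\qquad|\ell'-s|\le\delta .$$

In particular $s$, $\ell$ and $\ell'$ lie within $\Delta$ of $M$. Now $a_j$ is the $\kappa$-th power of a number between $\max(\ell,b_j/2)$ and $M$. Also $1-y^\kappa\le\min(1-y,\ \kappa(1-y)/y)$ for $0<y\le1$. Hence

$$(\bar a-a_j)b_j\le2\kappa\bar a\Delta,\qquad(\bar a-x)M\le\bar a\Delta\quad\text{for }x=a_j,\ \ell^\kappa,\ \ell'^\kappa. \tag{5.5}$$

**Derivatives.** Differentiating (4.1), and using that $a_j$ does not depend on $\ell$ when $b_j\ge3\ell$, we get in the metric $g_j$

$$\sqrt t\,a_j|db_j|\le|dz_j|+C\kappa\mathcal L,\qquad\sqrt t\,b_j|da_j|\le C\kappa(|dz_j|+\mathcal L). \tag{5.6}$$

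Put $\mathcal L'=\sqrt t\,\ell'^\kappa|d\ell'|_{g'}$. Since $\ell'^{\kappa-1}b_j\le2a_j$, it follows that

$$\mathcal L'\le C\sum|dz_j|+C\kappa\mathcal L. \tag{5.7}$$

Next, $d\gamma_j=\sqrt t\,(da_j\wedge\beta_j+a_jd\alpha_j)$. So Lemma 3.4(1), (5.1), (5.2) and (5.6) give, for small $\kappa$,

$$\mathcal Q_j:=\mathcal Q(Z_j)\ge\tfrac12|dz_j|^2-C\kappa^2\mathcal L^2-Ct\bar a^2s^2|\alpha|^2. \tag{5.8}$$

We verify all inequalities on the dense open set where each $Z_j$ is nonzero or vanishes locally. The final inequalities extend by continuity.

**The change in curvature.** By (4.2), for the density $\mu_{j-1}$,

$$\mathcal B(Z_j)=2Z_j(H_j)+H_j^2-q_j^2-2\operatorname{div}(q_jZ_j). \tag{5.9}$$

The passage to $\mu_j$ cancels the last term. Because of the cutoffs, every field used in Lemma 3.2 has length at most $CM\mathfrak z^2$ in the relevant metric. Thus

$$R(g',\mu')-R(g,\mu)\ge2\sum Z_j(H_j)+|H|^2+\mathcal A-CM^2\mathfrak z^4, \tag{5.10}$$

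where

$$\mathcal A=\sum\big(\mathcal Q_j-q_j^2+|d\varphi_j|^2_{g_j}\big)-2\operatorname{div}_{\mu_N}(\chi(\zeta)V).$$

We collect the errors in

$$\mathcal Z=(\kappa+\mathfrak z)(M^2\mathfrak z^2+\Delta^2).$$

Each of $M^2\mathfrak z^4$, $\mathfrak z^2\Delta^2$ and $M\mathfrak z^2\Delta$ is at most $C\mathcal Z$. Where $\zeta\ge z_0$, so is $M^2\mathfrak z^2$.

### 5.4. Cancellation of the first order losses

We claim that

$$\mathcal A\ge-2\langle r,H\rangle+2\kappa\mathcal L'^2-\kappa\mathcal L^2-\tfrac14|H|^2-C\mathcal Z. \tag{5.11}$$

*Suppose $\zeta>2z_0$.* The divergence term vanishes, and $M^2\mathfrak z^2\le C\mathcal Z$. So the claim follows from (5.4), (5.7), (5.8) and $2|\langle r,H\rangle|\le\frac14|H|^2+4|r|^2$.

*Suppose $\zeta\le2z_0$.* Use the metric $g$ and its connection. We have $g_j^{-1}=g^{-1}-\sum_{i\le j}Z_i\otimes Z_i$. So for small $z_0$ the metrics $g_j$ differ from $g$ by $O(\zeta^2)$, and their connections differ by $O(\zeta|\nabla Z|)$. Lemma 3.4(3) gives

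$$\sum\mathcal Q_j=\sum\operatorname{tr}(\nabla Z_j)^2+O(\zeta^2|\nabla Z|^2).$$

Moreover

$$\operatorname{div}_{\mu_N}Z_j=H_j-q_j+\sum_{i\ge j}Z_j(\varphi_i).$$

Insert these in (3.4). The terms containing $\varphi_i$ are bounded by $\frac12\sum|d\varphi_i|^2_{g_i}+C\mathcal Z$. We obtain

$$\begin{aligned}\mathcal A\ \ge\ &\sum\operatorname{tr}(DZ_j)^2-C\zeta^2|\nabla Z|^2-\sum F_{jk}(Z_j,Z_k)-2\langle r,H\rangle-|r-q|^2\\&+\tfrac12\sum|d\varphi_i|^2_{g_i}+2\operatorname{div}_{\mu_N}\big((1-\chi(\zeta))V\big)-C\mathcal Z .\end{aligned}\tag{5.12}$$

By (5.5),

$$|Z_j-\sqrt t\,\bar a\,\alpha_j^\sharp|\le C\sqrt t\,\bar a\Delta .$$

Together with (5.1) and (5.2) this gives $\sum F_{jk}(Z_j,Z_k)\le CM\mathfrak z^2\Delta$. Where $\zeta\le z_0$ it also gives $|r-q|\le C\mathfrak z\Delta$. Elsewhere $|r-q|\le CM\mathfrak z$. In both cases $|r-q|^2\le C\mathcal Z$.

Write $d^\omega=d+\omega\wedge$. Then $\sum\operatorname{tr}(DZ_j)^2=|DZ|^2-\frac12|d^\omega Z^\flat|^2$. The form $\gamma_j=W_jg_{j-1}(Z_j,\cdot)$ equals $Z_j^\flat$ plus a smooth tensorial function of $Z$ which vanishes to third order. By (5.1),

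$$(d^\omega\gamma)_j=\sqrt t\,da_j\wedge\beta_j+\sum_k\omega_{jk}\wedge(\gamma_k-\sqrt t\,a_j\alpha_k).$$

So (5.5) and (5.6) give

$$|d^\omega Z^\flat|\le C\big((\kappa+\zeta^2)|\nabla Z|+\kappa\mathcal L+\mathfrak z\Delta+M\mathfrak z^3\big).$$

We also have $|dz_j|\le C|\nabla Z|$ and $|\nabla Z|\le|DZ|+CM\mathfrak z$. Fix $z_0$ small, in terms of $N$ and $\dim X$ only, and then take $\kappa$ small. The first two terms of (5.12) then add up to at least

$$\tfrac34|DZ|^2-C\kappa^2\mathcal L^2-C\mathcal Z .$$

The divergence in (5.12) vanishes where $\zeta<z_0$. Elsewhere (3.3) bounds it by

$$CM\mathfrak z\Big(|H|+|\nabla Z|+M\mathfrak z+\sum|d\varphi_i|\Big)\le\tfrac14|H|^2+\tfrac14|DZ|^2+\tfrac12\sum|d\varphi_i|^2_{g_i}+C\mathcal Z .$$

This leaves $\frac12|DZ|^2$. By (5.7), $2\kappa\mathcal L'^2\le C\kappa|DZ|^2+C\kappa^3\mathcal L^2+C\mathcal Z$. The claim (5.11) follows.

### 5.5. Transfer of the energy

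We have $du_j(U_j)=W_jb_j^2-\alpha_j(U_j)$ and $2(W_j-1)\ge z_j^2$. The contribution of $\eta'-1$ to $2Z_j(H_j)$ is at least $-Cc\bar aM^2\eta(u_j)^2$. By (5.4) this is at least $-C(\varrho/c)H_j^2$. Hence

$$2Z_j(H_j)\ge2c\,a_j\big(b_j^2-\alpha_j(U_j)\big)+c\,a_jb_j^2z_j^2-C(\varrho/c)H_j^2. \tag{5.13}$$

By (5.5),

$$\sum2a_j\big(b_j^2-\alpha_j(U_j)\big)\ge\bar a(\ell'^2-s^2+\delta^2)-C\kappa\bar a\Delta^2\ge\tfrac2p(\ell'^p-s^p)+\bar a\delta^2-C\kappa\bar a\Delta^2 .$$

The second step integrates $(\bar a-x^\kappa)x\le\kappa\bar a\Delta$ between $s$ and $\ell'$.

We also have $\bar a\Delta^2\le C\big(\bar a\delta^2+\max(s,\ell)^\kappa(s-\ell)^2\big)$. This is clear if $M\le2\max(s,\ell)$, and otherwise $\delta\ge M/2\ge|s-\ell|$. Put

$$\mathcal G=\bar a\Delta^2+\sum a_jb_j^2z_j^2 .$$

For small $\kappa$ we conclude that

$$c\,\mathcal E(s,\ell)+2\sum Z_j(H_j)\ge\tfrac{2c}p(\ell'^p-1)+\tfrac cC\mathcal G-C(\varrho/c)|H|^2. \tag{5.14}$$

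It remains to pass from $\ell'$ to $s'$. By (5.3), for a suitable $C$ the number $\hat s>0$ defined by

$$\hat s^2=\ell'^2+2\langle\beta,\omega u\rangle_{g'}+CM^2|u|^2$$

satisfies $s'\le\hat s$ and $|\hat s-\ell'|\le CM|u|$. We claim that

$$\mathcal E(s',\ell')\le\tfrac2p(\hat s^p-1)+C\bar a(\hat s-\ell')^2 .$$

If $\hat s\ge\ell'/2$, this follows from $\hat s^p-s'^p\ge\hat s^\kappa(\hat s-s')^2$ and $\frac2p\ge\frac23$. Otherwise it follows from $|s'-\ell'|\le2|\hat s-\ell'|$. Taylor's formula now gives

$$\mathcal E(s',\ell')\le\tfrac2p(\ell'^p-1)+2\ell'^\kappa\langle\beta,\omega u\rangle_{g'}+C\bar aM^2|u|^2. \tag{5.15}$$

By skew symmetry,

$$-\langle r,H\rangle=c\sum_ka_k\,(\omega\,\eta(u))_k(U_k).$$

Moreover

$$g'^{-1}\beta_k=U_k/W_k-\sum_{l>k}\beta_k(Z_l)Z_l,$$

which differs from $U_k$ by at most $C\zeta^2b_k$ in the metric $g$. Use (5.4), (5.5) and $c|\eta(u)|=\sqrt t\,|H|$. We get

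$$\big|c\,\ell'^\kappa\langle\beta,\omega u\rangle_{g'}+\langle r,H\rangle\big|\le C\mathfrak z|H|(\Delta+M\mathfrak z^2)+C(\varrho/c)|H|^2 .$$

Similarly $c\bar aM^2|u|^2\le C(\varrho/c)|H|^2$. So (5.15) yields

$$c\,\mathcal E(s',\ell')\le\tfrac{2c}p(\ell'^p-1)-2\langle r,H\rangle+\big(\tfrac18+C\varrho/c\big)|H|^2+C\mathcal Z. \tag{5.16}$$

### 5.6. The new state

Add (5.10), (5.11), (5.14), (5.16) and the inequality satisfied by the old state. For small $\epsilon_*$ this gives

$$R(g',\mu')\ge\epsilon+c\,\mathcal E(s',\ell')+2\kappa\mathcal L'^2+\tfrac12|H|^2+\tfrac cC\mathcal G-C\mathcal Z. \tag{5.17}$$

We have

$$t\bar a^3|b|^4\le C\mathcal G,\qquad t\bar a^3M^4\le C(\mathcal G+t). \tag{5.18}$$

Indeed, if $\Delta\ge M/2$, then $t\bar a^3M^4=\bar aM^2\mathfrak z^2\le C\bar a\Delta^2$. Otherwise $\ell$ and $\ell'$ are at least $M/2$. Then every $a_j$ is at least $\bar a/2$, and $\sum a_jb_j^2z_j^2=t\sum a_j^3b_j^4$ gives the first inequality. The second follows because $M\le3\max(1,|b|)$.

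By (5.4) and (5.18), $\mathcal Z\le C(\kappa+\varrho)(\mathcal G+t)$. Since $\kappa+\varrho\le\epsilon_*c$, half of the term $\frac cC\mathcal G$ absorbs the multiple of $\mathcal G$.

Finally (5.15) gives $\mathcal E(s',\ell')\le C\bar a(|b|^2+M^2|u|^2)$. By Young's inequality and (5.18), $\theta tc\,\mathcal E(s',\ell')$ is at most the other half of $\frac cC\mathcal G$ plus $\frac12|H|^2+Cc\theta^2t$. Hence

$$R(g',\mu')\ge\epsilon-C(\kappa+\varrho+c\theta^2)t+(1+\theta t)c\,\mathcal E(s',\ell')+2\kappa\mathcal L'^2 .$$

As $t'\le2t$, the new state has the asserted type. Continuity follows from Lemmas 3.2 and 4.1.

### 5.7. The path

Join $g_{j-1}$ to $g_j$ through the metrics with inverse $g_{j-1}^{-1}-\lambda^2Z_j\otimes Z_j$, for $0\le\lambda\le1$. Change the density by Lemma 3.2 with the field $\lambda^2q_jZ_j$. By (5.9) and Lemma 3.4(2), $R$ changes by at least

$$\min\big(0,\,2Z_j(H_j)+H_j^2\big)+\min(0,\mathcal Q_j)-Cq_j^2 .$$

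Put $\hat a=\max(s,\ell)^\kappa$. By (5.13), the first term can be negative only if $b_j<|\alpha_j|$. In that case $a_j\le\hat a$, and the term is at least $-\frac c2\hat a|\alpha_j|^2$.

For the other terms use (5.8), the bound $q_j^2\le Ct\bar a^2s^2|\alpha|^2$, and $t\bar a^2s^2\le t\bar aM^2s^\kappa\le C\varrho\,\hat a$. The total decrease of $R$, up to any point of the path, is thus at most

$$\big(\tfrac c2+C\varrho\big)\hat a|\alpha|^2+C\kappa^2\mathcal L^2 .$$

For small $\kappa$ we have $\mathcal E(s,\ell)\ge\frac23\hat a|\alpha|^2$. If $\ell\le3s$ this comes from the first summand of $\mathcal E$, and if $\ell\ge3s$ from the second. So $R\ge\epsilon$ along the path. This completes the proof of Proposition 5.2. ∎

### 5.8. Proof of Theorem 1.4 under condition (a)

Put $e=(\epsilon_0-\epsilon)/4$. Start with $\pi=\pi_0$ and $\ell=s$. Choose $c_0>0$ with $c_0s^3\le e$ on the whole family. For every $\kappa\le1$ and all small $t$ we then have a family of states of type $(c_0,t,\epsilon+2e)$.

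With $C$ as in Proposition 5.2, choose $t_1\le1$ such that $8Ct_1\le e$. Put $\Lambda=C_0(t_1/2)^{-1/2}$ and

$$c_1=\max\big(c_0,\ 2/\epsilon_*,\ A(1+\Lambda^2)\big).$$

First apply Proposition 5.2 repeatedly with $t$ and $\theta>0$ fixed, until $c_1\le c\le2c_1$. The total loss in the constant term is at most

$$C(\kappa+\varrho+2c_1\theta^2)\big(t+2\theta^{-1}\log(c_1/c_0)\big).$$

Choose $\theta$ small, then $\kappa$, and then $t\le t_1$. Since $\varrho\to0$ as $t\to0$, we can make this loss at most $e$ and ensure that $\kappa+\varrho\le\epsilon_*c_0$.

Next apply the proposition with $\theta=0$ and $t'=2t$, until $t_1/2\le t\le t_1$. This is allowed because $\kappa+\varrho\le2\le\epsilon_*c$. The losses form a geometric series with sum at most $8Ct_1\le e$.

At the end $|d\pi|\le\Lambda$. Since $\mathcal E(s,\ell)\ge|d\pi|^2$, we obtain

$$R\ge\epsilon+c_1|d\pi|^2\ge\epsilon+A(|d\pi|^2+|d\pi|^4).$$

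There are finitely many sweeps, each continuous in the family. The paths of Proposition 5.2 provide the homotopy. ∎

**Remark 5.3.** After an equivariant isotopy we may assume that $\pi'=\pi_0$. Let $\xi(x)\in\mathfrak g$ be the infinitesimal transvection taking $\pi'(x)$ to $\pi_0(x)$. The maps $x\mapsto e^{\lambda\xi(x)}x$ form the flow of an invariant vector field. Pulling back by the time one map turns $\pi'$ into $\pi_0$.

## 6. Reduction to the slice

In this section the action is arbitrary, and $C$ depends only on $G$.

Let $D_\tau$ act as the identity on $\mathfrak k$ and on $TS$, and as multiplication by $\tau$ on $\mathfrak p$ and on $\mathfrak p_X$. This is the rescaling in Mackey's deformation to the Cartan motion group; see [Hi]. For an orthonormal basis $\xi^i$ of $\mathfrak g$ define an invariant metric $g_{\tau,t}$ by the following formula along $S$:

$$g_{\tau,t}^{-1}=D_\tau g^{-1}D_\tau^*+t\sum\xi^i_X\otimes\xi^i_X,\qquad0\le\tau\le1,\quad t>0 .$$

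Then $g_{1,t}\to g$ as $t\to0$. The metric $g_{0,t}$ is slice compatible, with $\mathbf b=\mathbf h/t$.

**Proposition 6.1.** *We have*

$$R(g_{\tau,t},\mu)\ge R(g,\mu)-C\big(t+|d\pi_0|_g^2+(1-\tau)\,t^{-1}|d\pi_0|_g^4\big).$$

*Proof.* Let $\hat X=(G\times G)\times_KS$. The maps $p_i[x_1,x_2,y]=[x_i,y]$ make it a principal $G$-bundle over $X$ in two ways. Let $\xi_1,\xi_2$ be the left Maurer–Cartan forms of the two factors. Put $\vartheta=\xi_2-D_\tau\xi_1$ and

$$\hat g=p_1^*g+t^{-1}|\vartheta|^2 .$$

This metric is $G\times G$-invariant. Its quotient under $p_1$ is $g$. Since $dp_2=D_\tau dp_1+\vartheta_X$, its quotient under $p_2$ is $g_{\tau,t}$. The density $\mu$ has the same lift under both maps.

For $p_1$ the horizontal space is $\ker\vartheta$. On it

$$d\vartheta(v,v')=(1-\tau^2)\,[\xi_1(v)_{\mathfrak p},\xi_1(v')_{\mathfrak p}],\qquad|\xi_1(v)_{\mathfrak p}|=|d\pi_0(dp_1v)| .$$

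The second fundamental form of the fibres in the direction $v$ is, up to sign, the symmetric part of $\mathrm{ad}(D_\tau\xi_1(v))$. This is $\tau\,\mathrm{ad}\,\xi_1(v)_{\mathfrak p}$. The fibres have scalar curvature at least $-Ct$. By Lemma 3.3, $R(\hat g,\hat\mu)$ satisfies the asserted lower bound.

The fibres of $p_2$ carry left invariant metrics which dominate $t^{-1}|\xi_{\mathfrak k}|^2$. Let $e_a$ be an orthonormal basis for one of them. By (3.1) its scalar curvature is at most

$$-\tfrac12\sum\operatorname{tr}(\mathrm{ad}\,e_a)^2\le C\sum|(e_a)_{\mathfrak k}|^2\le Ct .$$

Lemma 3.3 now gives $R(g_{\tau,t},\mu)\ge R(\hat g,\hat\mu)-Ct$. ∎

For Theorem 1.1 we need the sharp form of the last estimate. It comes from stretching $G$ itself.

**Proposition 6.2.** *If a left invariant metric $g$ on $G$ satisfies $|\xi|_g^2\ge|\xi_{\mathfrak k}|^2$ for all $\xi\in\mathfrak g$, then $\mathrm{scal}_g\le\mathsf s_K$.*

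*Proof.* First let $G=K$. Write $g^{-1}=\sum\lambda_i\,\xi^i\otimes\xi^i$ in an orthonormal basis, with $0<\lambda_i\le1$. The structure constants $f_{ijk}$ are totally skew, and (3.1) gives

$$\mathrm{scal}_g=\tfrac14\sum f_{ijk}^2\Big(\lambda_i+\lambda_j-\frac{\lambda_i\lambda_j}{\lambda_k}\Big)\le\tfrac14\sum f_{ijk}^2\big(1-(1-\lambda_i)(1-\lambda_j)\big)\le\mathsf s_K .$$

In general apply Theorem 1.4 to the free action on $X=G$, with any $\epsilon<\mathrm{scal}_g$. Here $R=\mathrm{scal}$ for every invariant density. We have $|\xi|^2_{g'}\ge|\xi_{\mathfrak k}|^2-|\xi_{\mathfrak p}|^2$. This inequality is preserved by right translations, so by Remark 5.3 we may assume that $\pi'=\pi_0$.

Put $E=|d\pi_0|^2_{g'}$. Then $|\xi_{\mathfrak k}|^2\le(1+E)|\xi|^2_{g'}$. So the restriction of $g'_{0,t}$ to $S=K$ is at least $(1+E+t)^{-1}$ times the bi-invariant metric. Proposition 6.1, (3.5) and the compact case give

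$$\epsilon+A(E+E^2)-C(t+E+E^2/t)\le(1+E+t)\,\mathsf s_K .$$

Given $t$, choose $A\ge C+C/t+\mathsf s_K$. Then $\epsilon\le\mathsf s_K+(C+\mathsf s_K)t$. Let $t\to0$ and $\epsilon\to\mathrm{scal}_g$. ∎

**Proposition 6.3.** *Every invariant metric $g$ on $X$ determines $K$-invariant metrics $g^t$ on $S$, for $t>0$, such that*

$$R(g^t,\mu)\ge R(g,\mu)-Ct^{-1}|d\pi_0|_g^4 .$$

*If $g=g_S\oplus\mathbf b$, then $g^t$ is the Cheeger deformation $g_S^t$ of $g_S$, and $R(g^t_S,\mu)\ge R(g_S,\mu)$.*

*Proof.* The manifold $G\times S$ is a principal $K$-bundle over $X$ and a principal $G$-bundle over $S$. At $(e,x)$ give it the metric

$$|\xi_X+v|_g^2+t^{-1}|\xi_{\mathfrak k}|^2,\qquad\xi\in\mathfrak g,\ v\in T_xS,$$

and extend this by $G$-invariance. Let $g^t$ be its quotient on $S$.

The $K$-orbits are totally geodesic, with scalar curvature $t\mathsf s_K$. The curvature of the $K$-bundle is pulled back from $Y$, so its squared norm is at most $Ct^{-1}|d\pi_0|^4$. The $G$-orbits carry the metrics $|\xi_X|^2+t^{-1}|\xi_{\mathfrak k}|^2$. By Proposition 6.2 their scalar curvature is at most $t\mathsf s_K$. Two applications of Lemma 3.3 give the inequality.

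For $g=g_S\oplus\mathbf b$, minimizing over $\xi$ gives $(g^t)^{-1}=g_S^{-1}+t\sum\xi^i_S\otimes\xi_S^i$, where the sum runs over an orthonormal basis of $\mathfrak k$. This is the Cheeger deformation. The last assertion is the case $G=K$ of the first. ∎

## 7. Spaces of metrics and rho numbers

By Lemma 3.1 we may work with the spaces $\mathcal U$ in place of $\mathcal R^+$.

*End of the proof of Theorem 1.1.* For $g\in\mathcal U_G(X)$ let $\mu$ be the density given by the first eigenfunction. With $C$ as in Proposition 6.3, put

$$t(g)=1+\frac{C\max|d\pi_0|_g^4}{\min R(g,\mu)},\qquad\mathrm r(g)=g^{t(g)} .$$

This defines a continuous map $\mathrm r:\mathcal U_G(X)\to\mathcal U_K(S)$. The metric $\mathrm r\iota(g_S)$ is a Cheeger deformation of $g_S$. Letting its parameter decrease to $0$ gives a homotopy $\mathrm r\iota\simeq\mathrm{id}$ in $\mathcal U_K(S)$, by the last assertion of Proposition 6.3. ∎

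*Proof of Theorem 1.2.* Take a compact family in $\mathcal U_G(X)$, with densities such that $R\ge2\epsilon>0$. With $C$ as in Proposition 6.1, put $t=\epsilon/2C$ and $A=C+C/t$.

By Theorem 1.4 and Remark 5.3, the family is homotopic to a family $g$ with

$$R\ge\epsilon+A(|d\pi_0|^2+|d\pi_0|^4).$$

Follow the path $g_{1,t''}$ for $0\le t''\le t$, and then the path $g_{\tau,t}$ as $\tau$ decreases from $1$ to $0$. By Proposition 6.1, $R\ge\epsilon/2$ along both paths. The final family is slice compatible. By (3.5) it is homotopic to $\iota\circ f$ for a family $f$ in $\mathcal U_K(S)$.

It follows that $\iota$ is surjective on path components. Now suppose that a sphere in $\mathcal U_G(X)$ becomes null-homotopic under $\mathrm r$. It is freely homotopic to some $\iota f$, and $f\simeq\mathrm r\iota f$ is null-homotopic. So the sphere itself is null-homotopic.

Thus $\mathrm r$ is injective on all homotopy groups. Since $\mathrm r\iota\simeq\mathrm{id}$, both $\mathrm r$ and $\iota$ are weak equivalences. The spaces are open subsets of Fréchet spaces, so these maps are homotopy equivalences [Pa]. ∎

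*Proof of Corollary 1.3.* Here $S\to B$ is a principal $K$-bundle. By Theorem 1.2 it suffices to determine $\mathcal U_K(S)$.

Suppose that $K$ is not abelian, so that $\mathsf s_K>0$. The proof of Proposition 6.3 with $G=K$ shows that $R(g_S^t)-R(g_S)$ is at least $t\mathsf s_K$ minus the scalar curvature of the metric $|\xi_S|^2+t^{-1}|\xi|^2$ on $K$. Since the action is free, the latter stays bounded as $t\to\infty$.

So the Cheeger deformation moves every compact family of invariant metrics into $\mathcal U_K(S)$. It also preserves $\mathcal U_K(S)$. As the space of all invariant metrics is convex, $\mathcal U_K(S)$ is contractible.

Suppose that $K$ is a torus. An invariant metric consists of a metric $g_B$, a connection, and a map $h$ from $B$ to the nonpositively curved symmetric space of inner products on $\mathfrak k$. Lemma 3.3 reads

$$R=R(g_B,\mu)-\tfrac14|\Omega|_h^2-\tfrac14|dh|^2 .$$

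Multiplying $h$ by a small constant shrinks the second term as much as we wish and leaves the third unchanged. We can then contract $h$ along geodesics to a constant map, which does not increase $|dh|$, and move the connection linearly to a fixed one. Therefore $g_S\mapsto g_B$ is a homotopy equivalence from $\mathcal U_K(S)$ to $\mathcal U(B)\simeq\mathcal R^+(B)$. ∎

**Remark 7.1.** By Theorem 1.1, for every action, any isotopy invariant of slice compatible psc metrics extends to an isotopy invariant of all invariant psc metrics. Under (a) or (b) the extension is unique.

In the spin case, [PPST] shows that the rho number $\rho_\gamma$ of a semisimple element $\gamma\in G$ without fixed points is a concordance invariant. Isotopic psc metrics are concordant. So for a free action and $\gamma\ne e$, Corollary 1.3 shows that $\rho_\gamma$ is constant on $\mathcal R^+_G(X)$ if $K$ is not abelian. If $K$ is abelian, it depends only on the corresponding component of $\mathcal R^+(X/G)$.
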